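\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
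\numberwithin{equation}{section}

\begin{document}

\title[Upper bounds of cluster-cyclic $G$-fans]{A short proof of the upper bounds of $G$-fans for rank $3$ cluster-cyclic exchange matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short, self-contained proof of the global and local upper bounds that Akagi and Chen obtained for the $G$-fan of a real cluster-cyclic exchange matrix of rank $3$. We orient the mutation tree towards the infinite end of a trunk instead of towards the initial vertex. All mutations then obey one formula, a half-turn of one $g$-vector about another. The global bound follows from the positivity of the entries of a Gram matrix, and the local bound from one chain of inequalities. The local bound also extends to the trunks. As applications, we recover the separateness of the maximal branches and the non-periodicity of $g$-vectors.

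\medskip
\noindent Keywords: $G$-fan, cluster-cyclic matrix, upper bound, half-turn.

\noindent 2020 Mathematics Subject Classification: 13F60, 05E45.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Fomin and Zelevinsky defined cluster algebras in \cite{FZ02}, and in \cite{FZ07} they attached $c$-vectors and $g$-vectors to each seed. For an integer exchange matrix, the cones spanned by the $g$-vectors of the seeds fit together into a fan \cite{GHKK18}, the \emph{$G$-fan}. The recursions for these vectors also make sense for real matrices \cite{AC25a}.

Already in rank $3$, the $G$-fan is hard to describe. The case of the Markov quiver is well understood \cite{Cha12,FG16,AC26b}, and many other examples are examined in \cite{Nak26}. The Markov quiver is the simplest example that is \emph{cluster-cyclic}, meaning that it remains an oriented cycle under all mutations.

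\subsection{Purpose and related works}
The two main theorems of Akagi and Chen in \cite{AC26a} bound the $G$-fan of any real cluster-cyclic matrix of rank $3$, globally by three quadratic cones and locally by nested simplicial cones. Our purpose is to prove both theorems, in the same generality, directly from the defining recursions.

The proof in \cite{AC26a} is the only one known to us. It starts from the recursion for tropical signs established in \cite{AC25b} and from the classification by the Markov constant \cite{BBH11,Aka24}. It labels the indices by $K,S,T$ and derives separate formulas for $S$-mutations, for $T$-mutations in trunks and for $T$-mutations in branches. The global bound further uses a congruence of Lee and Lee \cite{LL24}, an explicit eigenvector, and a convexity lemma and a separation lemma for the quadric. The walls of the local bound are described by limits of Chebyshev recursions.

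We change the orientation of the mutation tree. After this change one mutation formula covers every edge (Proposition~\ref{prop:pivot}), and its proof needs neither the recursion for tropical signs nor the labels $K,S,T$. The quadratic form of the global bound then appears as the trivial initial case of a Gram identity, and connectedness replaces the two lemmas on the quadric. The local bound holds on the trunks too, which removes the Chebyshev estimates of \cite[\S8]{AC26a}.

Several ingredients are due to others, although we include their proofs. The triangle inequality and the realization of mutations by half-turns of the hyperbolic plane come from Felikson and Tumarkin \cite[\S\S3--4]{FT19}; for the signature of the form, see also Seven \cite{Sev12}. The one-step congruence in Lemma~\ref{lem:gram} appears in \cite{LL24}, but the resulting identity needs a correction on the trunks (Remark~\ref{rem:LL}). Proving signs together with inequalities between $c$-vectors is the method of \cite[\S3.2]{AC25b}, of which we use a symmetric form; related elementary arguments are in \cite{Erv24,EJLN24}. The local bounds themselves, and the idea that their nesting comes from the triangle inequality, belong to \cite{AC26a}.

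\subsection{Conventions}
Let $\cT$ be the set of finite sequences in $1,2,3$ without two equal consecutive terms. We obtain $\bw[k]$ from $\bw\in\cT$ by deleting its last index if that index is $k$, and by appending $k$ otherwise. Joining $\bw$ to $\bw[k]$ by an edge labeled $k$ makes $\cT$ a tree. We write $\bw\le\bu$ if $\bw$ is a prefix of $\bu$.

Throughout, $B$ is a real $3\times3$ matrix, and $D=\diag(d_1,d_2,d_3)$ has positive diagonal and makes $DB$ skew-symmetric. The matrices $B^\bw=(b^\bw_{jl})$ and the vectors $\bc_j^\bw,\bg_j^\bw$ are recalled in Definition~\ref{def:BCG}. We assume that $B$ is \emph{cluster-cyclic}: for each $\bw$, the entries $b^\bw_{12},b^\bw_{23},b^\bw_{31}$ are nonzero and have the same sign. We use the following notation.
\begin{itemize}
\item \emph{Weights.} For $j\ne l$, put $p^\bw_{jl}=|b^\bw_{jl}b^\bw_{lj}|^{1/2}$. This is at least $2$ by Lemma~\ref{lem:triangle}, so $p^\bw_{jl}=\alpha^\bw_{jl}+(\alpha^\bw_{jl})^{-1}$ for a unique $\alpha^\bw_{jl}\ge1$. Let $A^\bw$ be the symmetric matrix with diagonal entries $2$ and off-diagonal entries $p^\bw_{jl}$.
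\item \emph{Modified vectors.} Put $\tilde\bc^\bw_j=d_j^{-1/2}\bc^\bw_j$, $\tilde\bg^\bw_j=d_j^{-1/2}\bg^\bw_j$ and $\langle\bx,\mathbf y\rangle_D=\bx^\top D\mathbf y$.
\item \emph{Cones.} The symbols $\cC(\cdots)$ and $\cC^\circ(\cdots)$ denote the sets of linear combinations with nonnegative and with positive coefficients. Put $\cC(G^\bw)=\cC(\bg_1^\bw,\bg_2^\bw,\bg_3^\bw)$ and $|\Delta^{\ge\bw}(B)|=\bigcup_{\bu\ge\bw}\cC(G^\bu)$. For $\bw=\emptyset$ this is the support $|\Delta(B)|$ of the $G$-fan.
\item \emph{Trunks and branches.} Given $i$, let $s=s(i)$ be the index with $b^\emptyset_{is}>0$, and let $t=t(i)$ be the third index. The sequences $[i],[i,s],[i,s,i],\dots$ form the \emph{trunk} in direction $i$. All other $\bw\ge[i]$ are \emph{in a branch}.
\end{itemize}

\subsection{Main results}
By the Perron--Frobenius theorem, $A^{[i]}$ has an eigenvector $\bv_i$ with positive entries, unique up to scale. Set $q_i(\bx)=(D^{1/2}\bx)^\top A^{[i]}(D^{1/2}\bx)$ and
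\[
Q_i^+=\{\bx\in\R^3\mid q_i(\bx)>0,\ \bv_i^\top D^{1/2}\bx>0\}\cup\{\bo\},
\qquad
H_i^+=\{\bx\in Q_i^+\mid q_i(\bx)=2\}.
\]
The first result is the global upper bound of \cite[Thm.~4.12]{AC26a}.

\begin{theorem}[Theorem~\ref{thm:global}]\label{thm:A}
For each $i$, we have $|\Delta^{\ge[i]}(B)|\subset Q_i^+$, and $\tilde\bg_j^\bw\in H_i^+$ for all $\bw\ge[i]$ and all $j$. Moreover, $|\Delta(B)|\subset Q_1^+\cup Q_2^+\cup Q_3^+$.
\end{theorem}

Next, let $\bw$ be in a branch. Let $a$ be its last index, and let $m,n$ be the other two indices in either order. Set
\begin{equation}\label{eq:defV}
\begin{aligned}
\bar\bg^\bw&=\tilde\bg^\bw_a-(\alpha^\bw_{am})^{-1}\tilde\bg^\bw_m-(\alpha^\bw_{an})^{-1}\tilde\bg^\bw_n,
&\qquad \sV_\circ^\bw&=\cC^\circ(\tilde\bg^\bw_m,\tilde\bg^\bw_n,\bar\bg^\bw),\\
\bar\bc^\bw&=\alpha^\bw_{am}\tilde\bc^\bw_m-\alpha^\bw_{an}\tilde\bc^\bw_n,
& \sV^\bw&=\cC(\tilde\bg^\bw_m,\tilde\bg^\bw_n)\cup\sV_\circ^\bw.
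\end{aligned}
\end{equation}
The second result is the local upper bound of \cite[Thm.~7.4]{AC26a}, where $(a,m,n)$ is written $(K,S,T)$.

\begin{theorem}[Theorem~\ref{thm:local}]\label{thm:B}
If $\bw$ is in a branch, then
\[
|\Delta^{\ge\bw}(B)|\subset\cC(G^\bw)\cup\sV_\circ^{\bw[m]}\cup\sV_\circ^{\bw[n]}\subset\sV^\bw,
\]
and the union in the middle is disjoint. In addition:
\begin{itemize}
\item[$(a)$] $\langle\,\cdot\,,\bar\bc^\bw\rangle_D$ is negative on $\sV_\circ^{\bw[m]}$ and positive on $\sV_\circ^{\bw[n]}$;
\item[$(b)$] $\sV^{\bw[m]}$ and $\sV^{\bw[n]}$ are contained in $\sV^\bw$.
\end{itemize}
\end{theorem}

We also deduce the separateness and non-periodicity results \cite[Prop.~8.1, Thm.~9.1]{AC26a}. The remaining applications in \cite{AC26a}, on the signs of $g$-vectors and on the minimum assumption, are not revisited.

\subsection{Structure of this paper}
Section~\ref{sec:pre} recalls the recursions and reduces to skew-symmetric matrices. Section~\ref{sec:frame} establishes the mutation formula. Sections~\ref{sec:global} and~\ref{sec:local}, which are independent of each other, prove Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:app} contains the applications and is not needed for the two bounds.

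\section{Preliminaries}\label{sec:pre}
The material of this section is standard; see \cite{FZ07,NZ12,AC25a}.

\subsection{$B$-, $C$-, $G$-matrices}
Put $[x]_+=\max(x,0)$. This operation, like inequalities, is applied to vectors entrywise. When $\bw$ is fixed, we drop it from entries, weights and vectors. The letter $B$ alone always means the initial matrix.

\begin{definition}\label{def:BCG}
Start from $B^\emptyset=B$ and $\bc_j^\emptyset=\bg_j^\emptyset=\be_j$. If $k$ is not the last index of $\bw$, the data at $\bw[k]$, marked by primes, are as follows. We have $b'_{jl}=-b_{jl}$ if $k\in\{j,l\}$, and $b'_{jl}=b_{jl}+\sign(b_{jk})[b_{jk}b_{kl}]_+$ otherwise. For $j\ne k$,
\begin{equation}\label{eq:rec}
\begin{aligned}
\bc'_k&=-\bc_k,&\qquad \bc'_j&=\bc_j+[b_{kj}]_+\bc_k+b_{kj}[-\bc_k]_+,\\
\bg'_j&=\bg_j,& \bg'_k&=-\bg_k+\textstyle\sum_l[b_{lk}]_+\bg_l-B[\bc_k]_+.
\end{aligned}
\end{equation}
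The matrices $C^\bw$ and $G^\bw$ have the columns $\bc^\bw_j$ and $\bg^\bw_j$.
\end{definition}

\subsection{Reduction to the skew-symmetric case}
The recursions commute with conjugation by a positive diagonal matrix. Hence the skew-symmetric matrix $\hat B=D^{1/2}BD^{-1/2}$ is cluster-cyclic, has the same weights as $B$, and has $c$- and $g$-vectors $D^{1/2}\tilde\bc^\bw_j$ and $D^{1/2}\tilde\bg^\bw_j$. The map $\bx\mapsto D^{1/2}\bx$ turns $\langle\,,\rangle_D$ into the Euclidean inner product $\langle\,,\rangle$. It carries each set in Theorems~\ref{thm:A} and~\ref{thm:B} to the corresponding set for $\hat B$.

\emph{From now on, $B$ is skew-symmetric and $D=I$.} Thus every $B^\bw$ is skew-symmetric, $p_{jl}=|b_{jl}|$, and the tildes can be dropped.

\begin{lemma}[First duality]\label{lem:dual}
We have $G^\bw B^\bw=BC^\bw$ for all $\bw$.
\end{lemma}
\begin{proof}
Let $\mathbf r$ be the $k$th row of $B^\bw$, and let $F$ be the identity matrix with its $k$th row replaced by $[-\mathbf r]_+-\be_k^\top$. Then $F^2=I$, and by $x=[x]_+-[-x]_+$ the recursions read
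\[
B^{\bw[k]}=F^\top B^\bw F,\qquad C^{\bw[k]}=C^\bw F+[\bc_k]_+\mathbf r,\qquad G^{\bw[k]}=G^\bw F^\top-B[\bc_k]_+\be_k^\top.
\]
As $\be_k^\top B^{\bw[k]}=-\mathbf r$, induction gives $G^{\bw[k]}B^{\bw[k]}=G^\bw B^\bw F+B[\bc_k]_+\mathbf r=BC^{\bw[k]}$.
\end{proof}

\section{Rank $3$ cluster-cyclic framework}\label{sec:frame}
In this section, we show that one formula describes all mutations. The letters $a,m,n$ always stand for $1,2,3$ in some order.

\subsection{Triangle inequality}
Both $B^\bw$ and $B^{\bw[a]}$ are cyclic. Therefore mutation at $a$ reverses the signs of all entries, and
\begin{equation}\label{eq:p}
p^{\bw[a]}_{am}=p_{am},\qquad p^{\bw[a]}_{an}=p_{an},\qquad p^{\bw[a]}_{mn}=p_{am}p_{an}-p_{mn}.
\end{equation}

\begin{lemma}[cf.\ \cite{BBH11,FT19}]\label{lem:triangle}
At every $\bw$, we have $p_{am}\ge2$ and $\alpha_{an}\le\alpha_{am}\alpha_{mn}$.
\end{lemma}
\begin{proof}
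Mutate alternately at $a$ and $m$, starting with either. By \eqref{eq:p}, the weight $p_{am}$ stays fixed, and the other two run through the consecutive terms of a positive sequence $(y_r)_{r\in\mathbb Z}$ with $y_{r-1}+y_{r+1}=p_{am}y_r$. If $p_{am}<2$, this sequence is strictly concave and hence unbounded below, a contradiction.

Now write the three weights as $2\cosh x$, $2\cosh y$, $2\cosh z$ with $z\ge x\ge y\ge0$. The second claim says that $z\le x+y$. Suppose that $z=x+y+\eta$ with $\eta>0$. One mutation replaces $z$ by the number $z'\ge0$ with $\cosh z+\cosh z'=2\cosh x\cosh y$, that is,
\[
\cosh(x-y)-\cosh z'=\cosh(x+y+\eta)-\cosh(x+y).
\]
Since $\cosh$ is increasing and convex on $[0,\infty)$, we get $z'\le x-y-\eta$. So the new triple again violates the triangle inequality by at least $\eta$, and its sum is smaller by at least $2\eta$. Iterating makes the sum negative, a contradiction.
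\end{proof}

\subsection{Mutation formula}
\begin{lemma}\label{lem:step}
Suppose that $m$ is not the last index of $\bw$ and that $b_{ma}\bc_m\ge\bo$. With $p=p_{am}$, the vectors at $\bw[m]$ are
\begin{equation}\label{eq:turn}
(\bc'_a,\bc'_m,\bc'_n)=(\bc_a+p\bc_m,\,-\bc_m,\,\bc_n),\qquad
(\bg'_a,\bg'_m,\bg'_n)=(\bg_a,\,p\bg_a-\bg_m,\,\bg_n).
\end{equation}
\end{lemma}
\begin{proof}
Let $\varepsilon=\sign(b_{ma})$, so that $\varepsilon\bc_m\ge\bo$. Since $B\bc_m=\sum_jb_{jm}\bg_j$ by Lemma~\ref{lem:dual}, the recursion \eqref{eq:rec} becomes
\[
\bc'_j=\bc_j+[\varepsilon b_{mj}]_+\bc_m\quad(j\ne m),\qquad \bg'_m=-\bg_m+\textstyle\sum_j[\varepsilon b_{mj}]_+\bg_j.
\]
By cyclicity, $[\varepsilon b_{mj}]_+$ is $p$ for $j=a$ and $0$ otherwise.
\end{proof}

The substitution \eqref{eq:turn} is its own inverse, and it takes a pair of dual bases to a pair of dual bases. It remains to decide which index plays the role of $a$. We fix $i$, and with it $s$ and $t$.

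\begin{definition}\label{def:pivot}
Let $\cT_i=\{\emptyset\}\cup\{\bw\mid\bw\ge[i]\}$. For $r\ge0$, let $\bw_r=[i,s,i,s,\dots]$ have length $r$. The \emph{parent} $\bw^+$ of $\bw\in\cT_i$ is $\bw_{r+1}$ if $\bw=\bw_r$, and is $\bw$ without its last index if $\bw$ is in a branch. The \emph{pivot} of $\bw$ is the index $a$ with $\bw^+=\bw[a]$.
\end{definition}

See Figure~\ref{fig:tree}. A vertex $\bw\ge[i]$ with pivot $a$ has the two children $\bw[m]$ and $\bw[n]$, whose pivots are $m$ and $n$. The vertex $\emptyset$ has no child.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth,x=2.5cm,y=1.3cm]
\node (w0) at (0,0) {$\emptyset$};
\node (w1) at (1,0) {$[i]$};
\node (w2) at (2,0) {$[i,s]$};
\node (w3) at (3,0) {$[i,s,i]$};
\node (w4) at (4,0) {$\cdots$};
\node (b1) at (1,-1) {$[i,t]$};
\node (b2) at (2,-1) {$[i,s,t]$};
\node (b3) at (3,-1) {$[i,s,i,t]$};
\draw[->] (w0)--node[above]{\scriptsize $i$}(w1);
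\draw[->] (w1)--node[above]{\scriptsize $s$}(w2);
\draw[->] (w2)--node[above]{\scriptsize $i$}(w3);
\draw[->] (w3)--node[above]{\scriptsize $s$}(w4);
\foreach \x in {1,2,3}{
\draw[->] (b\x)--node[right]{\scriptsize $t$}(w\x);
\draw[->] (\x-0.25,-1.8)--node[left]{\scriptsize $i$}(b\x);
\draw[->] (\x+0.25,-1.8)--node[right]{\scriptsize $s$}(b\x);
}
\end{tikzpicture}
\caption{The tree $\cT_i$. The arrow leaving a vertex points to its parent and is labeled by its pivot.}
\label{fig:tree}
\end{figure}

\begin{proposition}\label{prop:pivot}
Let $\bw\ge[i]$ have pivot $a$. Then \eqref{eq:turn} gives the vectors at $\bw[m]$ for both indices $m\ne a$. Consequently, the $c$-vectors and the $g$-vectors at each vertex of $\cT_i$ are dual bases.
\end{proposition}
\begin{proof}
For any vertex $\bw$ and any distinct indices $m,a$, write $m\to a$ at $\bw$ if
\[
b_{ma}\bc_m\ge\bo\quad\text{and}\quad b_{ma}(\bc_m+\bc_a)\ge\bo.
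\]
Suppose that this holds and that $m$ is not the last index of $\bw$, so that Lemma~\ref{lem:step} applies. The entry $b'_{am}$ has the sign of $b_{ma}$, while $b_{na}$ and $b'_{nm}$ have the opposite sign. This gives two rules.
\begin{itemize}
\item[(R1)] We have $a\to m$ at $\bw[m]$, because $p\ge2$ and
\[
\bc'_a=(\bc_m+\bc_a)+(p-1)\bc_m,\qquad \bc'_a+\bc'_m=(\bc_m+\bc_a)+(p-2)\bc_m.
\]
\item[(R2)] If also $b_{na}\bc_n\ge\bo$, then $n\to m$ at $\bw[m]$, because $\bc'_n=\bc_n$ and $\bc'_n+\bc'_m=\bc_n-\bc_m$.
\end{itemize}

At $\bw_r$, let $a$ be the pivot and let $\{a,k\}=\{i,s\}$. Then $b_{ak}>0$, $a\to k$ and $\bc_t=\be_t$. Indeed, this is clear for $r=0$, and it passes from $r$ to $r+1$ by (R1) and \eqref{eq:turn}. Hence the step from $\bw_r$ to $\bw_{r+1}$ is \eqref{eq:turn} with $(k,a)$ in place of $(a,m)$. So is the inverse step. As $k$ is the pivot of $\bw_{r+1}$, the claim holds on these edges.

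In particular, $\bc_a\ge\bo$ at every $\bw_r$. For $r\ge1$ we also have $\bc_k\le\bo$, since $-\bc_k$ is the $c$-vector at the pivot of $\bw_{r-1}$. As $b_{ta}>0>b_{ka}$, we obtain $t\to a$ and $b_{ka}\bc_k\ge\bo$. So the claim holds for the child $\bw_r[t]$, and by (R1) and (R2) both non-pivot indices of this child point to its pivot. By the same rules, this last property passes from a vertex in a branch to its children. Lemma~\ref{lem:step} now gives the claim on all remaining edges.

Finally, duality holds at $\emptyset$ and is preserved along every edge.
\end{proof}

\begin{remark}
The proof shows in passing that all $c$-vectors are sign-coherent. The conditions $\bc_k\le\bo\le\bc_a$ and $b_{ka}<0$ at $\bw_r$, $r\ge1$, are those that define $a=S(\bw_r)$ in \cite{AC26a}. Thus our trunks and branches agree with the ones there. The pivot is $S$ in a trunk and $K$ in a branch.
\end{remark}

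\section{Global upper bound}\label{sec:global}
In this section, we prove Theorem~\ref{thm:A}. Recall that now $q_i(\bx)=\bx^\top A^{[i]}\bx$.

\subsection{The quadratic form}
\begin{lemma}\label{lem:gram}
For every $\bw\in\cT_i$, we have $(G^\bw)^\top A^{[i]}G^\bw=A^{\bw^+}$.
\end{lemma}
\begin{proof}
This is trivial for $\bw=\emptyset$, whose parent is $[i]$. Let $\bw\ge[i]$ have pivot $a$, and let $p=p_{am}$. By Proposition~\ref{prop:pivot}, $G^{\bw[m]}=G^\bw E$, where $E$ fixes $\be_a,\be_n$ and sends $\be_m$ to $p\be_a-\be_m$. By \eqref{eq:p}, the entries $(m,m)$, $(m,a)$, $(m,n)$ of $E^\top A^{\bw[a]}E$ are
\[
2p^2-2p^2+2=2,\qquad 2p-p=p,\qquad p\,p_{an}-p^{\bw[a]}_{mn}=p_{mn}.
\]
The entries not involving $m$ also agree with those of $A^\bw$, so $E^\top A^{\bw[a]}E=A^\bw$. Since $E$ is invertible, the lemma holds for $\bw$ if and only if it holds for its child $\bw[m]$. The tree $\cT_i$ is connected, so it holds everywhere.
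\end{proof}

In particular, the form $(\bx,\mathbf y)=\bx^\top A^{[i]}\mathbf y$ satisfies $(\bg_a,\bg_a)=2$, and \eqref{eq:turn} reads $\bg'_m=(\bg_m,\bg_a)\bg_a-\bg_m$. This is the half-turn of \cite{FT19} about $\bg_a$.

\begin{remark}\label{rem:LL}
In \cite[Thm.~3.1]{LL24} and \cite[Lem.~4.3]{AC26a}, this identity is stated with $\bw^+$ replaced by $\bw$ without its last index. That is correct in the branches, but not in general on the trunk. For $b^\emptyset_{12}=b^\emptyset_{23}=b^\emptyset_{31}=3$, the $g$-vectors at $[1,2]$ are $(-1,3,0)^\top$, $(-3,8,0)^\top$, $(0,0,1)^\top$. Their pairings under $A^{[1]}$ are $3,15,39$. These are the weights at $[1,2,1]$, whereas the weights at $[1]$ are $3,3,6$. The diagonal entries, which are all that the global bound in \cite{AC26a} uses, are unaffected.
\end{remark}

\begin{lemma}\label{lem:sig}
If $\langle\bv_i,\bx\rangle=0$, then $q_i(\bx)\le0$.
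\end{lemma}
\begin{proof}
Write the weights $p_{12},p_{13},p_{23}$ at $[i]$ as $2\cosh x$, $2\cosh y$, $2\cosh z$ with $x,y,z\ge0$. Lemma~\ref{lem:triangle} gives $|x-y|\le z\le x+y$, so $\cosh z=\cosh x\cosh y-\sinh x\sinh y\cos\theta$ for some $\theta$. Then
\[
A^{[i]}=2M^\top\diag(1,-1,-1)M,\qquad
M=\begin{pmatrix}1&\cosh x&\cosh y\\0&\sinh x&\sinh y\cos\theta\\0&0&\sinh y\sin\theta\end{pmatrix}.
\]
Thus $q_i\le0$ on the plane annihilated by the first row of $M$. It follows that $A^{[i]}$ has at most one positive eigenvalue, counted with multiplicity. The eigenvalue of $\bv_i$ is positive, so the eigenvalues on $\bv_i^\perp$ are nonpositive.
\end{proof}

\subsection{Main theorem}
Since $\cT=\cT_1\cup\cT_2\cup\cT_3$, the following statement implies Theorem~\ref{thm:A}.

\begin{theorem}[Global upper bound]\label{thm:global}
For every $\bw\in\cT_i$, we have $\cC(G^\bw)\subset Q_i^+$ and $\bg_1^\bw,\bg_2^\bw,\bg_3^\bw\in H_i^+$.
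\end{theorem}
\begin{proof}
All entries of $A^{\bw^+}$ are positive. By Lemma~\ref{lem:gram}, $q_i$ is therefore positive on the convex set $\cC(G^\bw)\setminus\{\bo\}$, and $q_i(\bg_j^\bw)=2$. By Lemma~\ref{lem:sig}, $\langle\bv_i,\cdot\,\rangle$ has no zero on this set, so it has a constant sign there. Adjacent vertices share a $g$-vector, so this sign is the same for all $\bw\in\cT_i$. For $\bw=\emptyset$ it is positive.
\end{proof}

\section{Local upper bounds}\label{sec:local}
In this section, we prove Theorem~\ref{thm:B} and extend it to the trunks. For every $\bw\in\cT_i$, define $\bar\bg^\bw$, $\bar\bc^\bw$, $\sV_\circ^\bw$ and $\sV^\bw$ by \eqref{eq:defV}, taking for $a$ the pivot of $\bw$. If $\bw$ is in a branch, this is the earlier definition, and the descendants of $\bw$ (including $\bw$) are the sequences $\bu\ge\bw$. Hence Theorem~\ref{thm:B} is a special case of the following.

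\begin{theorem}[Local upper bound]\label{thm:local}
Let $\bw\ge[i]$ have pivot $a$.
\begin{itemize}
\item[$(a)$] The function $\langle\,\cdot\,,\bar\bc^\bw\rangle$ is negative on $\sV_\circ^{\bw[m]}$ and positive on $\sV_\circ^{\bw[n]}$. Neither set meets $\cC(G^\bw)$.
\item[$(b)$] We have $\sV_\circ^{\bw[m]}\subset\sV_\circ^\bw$ and $\sV^{\bw[m]}\subset\sV^\bw$, and likewise for $n$.
\item[$(c)$] Every descendant $\bu$ of $\bw$ satisfies $\cC(G^\bu)\subset\cC(G^\bw)\cup\sV_\circ^{\bw[m]}\cup\sV_\circ^{\bw[n]}\subset\sV^\bw$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $x_j=\langle\bx,\bc_j^\bw\rangle$. Then
\[
\bx=x_a\bg_a+x_m\bg_m+x_n\bg_n=x_a\bar\bg^\bw+(x_m+\alpha_{am}^{-1}x_a)\bg_m+(x_n+\alpha_{an}^{-1}x_a)\bg_n.
\]
Hence, at every vertex of $\cT_i$, we have $\cC(G^\bw)\subset\sV^\bw$ and
\begin{equation}\label{eq:V}
\sV_\circ^\bw=\{x_a>0,\quad x_a+\alpha_{am}x_m>0,\quad x_a+\alpha_{an}x_n>0\}.
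\end{equation}
Apply \eqref{eq:V} to the child $\bw[m]$. Its pivot is $m$, the numbers $\alpha_{am}$ and $\alpha_{mn}$ are unchanged, and its coordinates are $(x'_a,x'_m,x'_n)=(x_a+p_{am}x_m,-x_m,x_n)$ by Proposition~\ref{prop:pivot}. From $p_{am}\alpha_{am}-1=\alpha_{am}^2$ we get $x'_m+\alpha_{am}x'_a=\alpha_{am}(x_a+\alpha_{am}x_m)$. Therefore
\begin{equation}\label{eq:child}
\sV_\circ^{\bw[m]}=\{x_m<0,\quad x_a+\alpha_{am}x_m>0,\quad x_m<\alpha_{mn}x_n\}.
\end{equation}
On this set $x_m<0$, so Lemma~\ref{lem:triangle} gives
\begin{equation}\label{eq:chain}
-x_a<\alpha_{am}x_m\le\frac{\alpha_{an}}{\alpha_{mn}}\,x_m<\alpha_{an}x_n.
\end{equation}
The same holds with $m$ and $n$ exchanged.

Since $\langle\bx,\bar\bc^\bw\rangle=\alpha_{am}x_m-\alpha_{an}x_n$, and $x_m,x_n\ge0$ on $\cC(G^\bw)$, we obtain $(a)$. Together with $x_m<0$, the chain \eqref{eq:chain} also implies the three inequalities in \eqref{eq:V}. Thus $\sV_\circ^{\bw[m]}\subset\sV_\circ^\bw$, and
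\begin{equation}\label{eq:nest}
\sV^{\bw[m]}=\cC(\bg_a,\bg_n)\cup\sV_\circ^{\bw[m]}\subset\cC(G^\bw)\cup\sV_\circ^{\bw[m]}\subset\sV^\bw.
\end{equation}
This proves $(b)$. If $\bu$ descends from $\bw[m]$, then repeated use of $(b)$ gives $\cC(G^\bu)\subset\sV^\bu\subset\sV^{\bw[m]}$. Now $(c)$ follows from \eqref{eq:nest}.
\end{proof}

\section{Applications to $g$-vectors}\label{sec:app}
In this section, we use the local bounds on the trunks to reprove \cite[Prop.~8.1, Thm.~9.1]{AC26a}.

\subsection{Separateness among local upper bounds}
The vertices $\bw_r[t]$ with $r\ge1$ are the roots of the \emph{maximal branches} in direction $i$.

\begin{proposition}\label{prop:sep}
The sets $\sV_\circ^{\bw_r[t]}$, for all $r\ge1$ and all three directions, are pairwise disjoint. They meet neither the initial cone nor any cone of a trunk. The supports of the three trunks have pairwise disjoint interiors.
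\end{proposition}

Let $\xi_1,\xi_2,\xi_3$ be the standard coordinate functions, and put $\phi_j=\xi_j+\alpha^\emptyset_{j,s(j)}\xi_{s(j)}$. For the fixed direction $i$, write $p=p^\emptyset_{is}$ and $\alpha=\alpha^\emptyset_{is}$, and define
\[
\bh_0=\be_i,\qquad \bh_1=\be_s,\qquad \bh_{r+2}=p\bh_{r+1}-\bh_r.
\]
By Proposition~\ref{prop:pivot}, the $g$-vectors at $\bw_r$ are $\bh_r$ (at the pivot), $\bh_{r+1}$ and $\be_t$. Induction gives
\begin{equation}\label{eq:h}
\phi_i(\bh_r)=\alpha^r,\qquad 0\le\xi_s(\bh_r)<\xi_s(\bh_{r+1}),\qquad \xi_i(\bh_{r+1})=-\xi_s(\bh_r).
\end{equation}

\begin{lemma}\label{lem:rough}
For $r\ge1$, we have $\xi_t<0$, $\phi_i>0$ and $\phi_t<0$ on $\sV_\circ^{\bw_r[t]}$.
\end{lemma}
\begin{proof}
Let $\bx$ lie in this set, and put $\xi=\xi_t(\bx)$. For $l\ge1$, write $\bx=z_l\bh_l+y_l\bh_{l+1}+\xi\be_t$, so that $\phi_i(\bx)=\alpha^l(z_l+\alpha y_l)$. Let $\beta_l=\alpha^{\bw_l}_{tk}$, where $k$ is the last index of $\bw_l$. By \eqref{eq:child}, we have $\xi<0$ and $\xi<\beta_ry_r$. Since $\bx\in\sV_\circ^{\bw_r}$, \eqref{eq:V} gives $\phi_i(\bx)>0$.

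Suppose that $l\ge2$ and $\xi<\beta_ly_l$. The three numbers $\alpha_{12},\alpha_{23},\alpha_{31}$ at $\bw_{l-1}$ are $\alpha,\beta_{l-1},\beta_l$ in some order, so $\beta_{l-1}\le\alpha\beta_l$. Hence
\[
y_{l-1}=z_l+py_l=(z_l+\alpha y_l)+\frac{y_l}{\alpha}>\frac{\xi}{\alpha\beta_l}\ge\frac{\xi}{\beta_{l-1}}.
\]
By descending induction, $\xi<\beta_1y_1=-\alpha^\emptyset_{ti}\,\xi_i(\bx)$. As $s(t)=i$, this says that $\phi_t(\bx)<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
For $r<l$, the vertices $\bw_r[t]$ and $\bw_l[t]$ descend from different children of $\bw_l$, so Theorem~\ref{thm:local} separates their open local bounds. Any two different directions can be written as $i$ and $t=t(i)$. By Lemma~\ref{lem:rough}, $\phi_t$ is negative on the sets in direction $i$ and positive on those in direction $t$.

By \eqref{eq:h}, on the initial cone and on the trunk in direction $j$ we have $\phi_j\ge0$ and $\xi_l\ge0$ for $l\ne j$. Thus $\phi_t\ge0$ there if $j=t$, and $\xi_t\ge0$ otherwise. By Lemma~\ref{lem:rough}, these cones miss $\sV_\circ^{\bw_r[t]}$. Finally, $\xi_i\le0$ on the trunk in direction $i$, and $\xi_i\ge0$ on the other two.
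\end{proof}

\subsection{Non-periodicity of $g$-vectors}
\begin{theorem}\label{thm:period}
If $\bg_j^\bw$ and $\bg_l^\bu$ span the same ray, then $j=l$ and the path from $\bw$ to $\bu$ has no edge labeled $j$.
\end{theorem}
As a statement about rays, this passes to skew-symmetrizable $B$ by the reduction in Section~\ref{sec:pre}.
\begin{proof}
For $\bw\ne\emptyset$ with last index $k$, put $\mathbf f^\bw=\bg_k^\bw$. Deleting a last index other than $j$ does not change the $j$th $g$-vector. So it suffices to show that $\be_1,\be_2,\be_3$ and the vectors $\mathbf f^\bw$ span distinct rays.

On the trunk in direction $i$, we have $\mathbf f^{\bw_r}=\bh_{r+1}$. These are distinct points of $H_i^+$, so they span distinct rays. By \eqref{eq:h}, their unique negative coordinate is $\xi_i$, which distinguishes them from the $\be_j$ and from the other trunks.

If $\bw$ is in a branch, then $\mathbf f^\bw\in\sV_\circ^\bw$ by \eqref{eq:V}. By Theorem~\ref{thm:local}$(b)$ and Proposition~\ref{prop:sep}, it remains to compare two vertices $\bw\ne\bu$ of the same maximal branch. Let $\mathbf z$ be their longest common prefix, with children $\mathbf z[m]$ and $\mathbf z[n]$. Then $\mathbf f^\bw$ and $\mathbf f^\bu$ lie in two different members of the disjoint family of cones $\cC(G^{\mathbf z})$, $\sV_\circ^{\mathbf z[m]}$, $\sV_\circ^{\mathbf z[n]}$.
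\end{proof}

\end{document}
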